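\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\ql}{ql}
\DeclareMathOperator{\mult}{mult}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\smd}{\underline{\md}\,}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
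\newtheorem*{theorem*}{Theorem}

\begin{document}
\parindent0pt
\title{\bf Crossing tubes, finite growth and the Krull--Gabriel dimension of self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a self-injective algebra over an algebraically closed field is domestic whenever its Krull--Gabriel dimension is defined. This proves one direction of Prest's conjecture for all self-injective algebras. The proof rests on a criterion for finite growth in terms of stable morphisms between tubes. The method also applies to arbitrary algebras with infinitely many one-parameter families of projective and injective dimension one.
\end{abstract}

\section{Introduction}\label{intro}
Once an algebra is known to be tame, the next question is whether it has finite growth, that is, whether it is domestic. Boos \cite{Bo} determined the representation types of the staircase algebras, which govern graded nilpotent pairs, and studied the growth of the tame ones by means of the Tits form. This tool is available for strongly simply connected algebras. For algebras with oriented cycles, one would like to read off finite growth from the module category itself.\\[1ex]
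The expected answer is a conjecture of Prest (see \cite{Pr2}): an algebra $A$ is domestic if and only if its Krull--Gabriel dimension $\KG(A)$ is finite. It has been verified for classes whose modules are accessible by a classification or by coverings. Among them are tame hereditary and tubular algebras \cite{Ge}, strongly simply connected algebras \cite{We}, string algebras \cite{Sch,LPP}, standard self-injective algebras of polynomial growth \cite{Pa} and weighted surface algebras \cite{EJP}. A related problem of Kerner and Skowro\'nski \cite{KS} asks whether $A$ is domestic as soon as the infinite radical $\rad^\omega$ of $\md A$ is nilpotent.\\[1ex]
Our main result proves one direction of Prest's conjecture, and solves this problem, for all self-injective algebras. There is no assumption on standardness, growth or characteristic.
\begin{theorem*}[\ref{mainKG}]
Let $A$ be a self-injective algebra which is not domestic. Then the transfinite radical of $\md A$ is non-zero. In particular, $\KG(A)$ is undefined and $\rad^\omega$ is not nilpotent.
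\end{theorem*}
The link between growth and the radical is the following criterion.
\begin{theorem*}[\ref{growth}]
Let $A$ be a connected tame self-injective algebra of infinite representation type. Then $A$ is domestic if and only if, for every $\tau$-periodic module $X$ and every tube $\ft$ of the stable Auslander--Reiten quiver, the numbers $\dim\sHom(N,X)$, $N\in\ft$, are bounded.
\end{theorem*}
For algebras which are not self-injective, we obtain the following statement.
\begin{theorem*}[\ref{mainH}]
Let $A$ be a tame algebra with infinitely many generic modules whose one-parameter families consist of modules of projective and injective dimension at most one. Then $\KG(A)$ is undefined.
\end{theorem*}
In Section \ref{SectTubes} we attach a crossing number to each pair of tubes. It is modelled on the intersection number of closed curves in the surface models of gentle algebras \cite{OPS}, but is defined by almost split sequences alone. In Section \ref{SectRadical} we prove that the infinite radical is an idempotent ideal on the tubes which are crossed. Section \ref{SectGrowth} shows that such tubes exist exactly in the non-domestic case. One implication there uses the recent theorem of Chen, Chen, Wen and Xia \cite{CCWX} that tame algebras have representation dimension at most three. The results are translated to the Krull--Gabriel dimension in Section \ref{SectKG}.\\[1ex]
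We do not prove that domestic algebras have finite Krull--Gabriel dimension, and our direction of the conjecture remains open for general algebras; see Remark \ref{limits}.

\section{Theoretical background}\label{SectTheory}
Let $K$ be an algebraically closed field and $D=\Hom_K(-,K)$. Algebras are finite-dimensional over $K$, and so are modules unless they are called generic or of finite endolength. We refer to \cite{ARS,Ha} for Auslander--Reiten theory and for the stable category $\smd A$. The Auslander--Reiten translation is denoted by $\tau$.

\subsection{Representation types}\label{types}
By Drozd's theorem \cite{Dr}, an algebra $A$ is tame or wild; we count algebras of finite type as tame. If $A$ is wild, there is a faithful exact functor $\md K\langle x,y\rangle\to\md A$ which preserves indecomposability. A tame algebra has \textit{finite growth} if the number of one-parameter families needed to cover almost all indecomposables of dimension $n$ is bounded independently of $n$. A module is \textit{generic} if it is indecomposable, of infinite dimension and of finite endolength. The following results are due to Crawley-Boevey; see \cite[Theorem D]{CB1} and \cite[Sections 4 and 5]{CB2}.
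\begin{theorem}\label{CB}
Let $A$ be tame.
\begin{enumerate}
\item In each dimension, all but finitely many indecomposables $X$ satisfy $\tau X\cong X$.
\item There are only finitely many generic modules of each endolength. The algebra $A$ is domestic if and only if it has finite growth, and if and only if it has only finitely many generic modules.
\item A generic module of endolength $e$ gives rise to an algebraic family $(W_\lambda)$, indexed by a cofinite subset of $K$, of pairwise non-isomorphic indecomposables of dimension $e$. Each $W_\lambda$ lies at the mouth of a homogeneous tube.
\end{enumerate}
\end{theorem}
We call $(W_\lambda)$ the \textit{family} of the generic module and discard finitely many members when convenient. By part 2, infinitely many generic modules yield families of infinitely many different dimensions.

\subsection{The radical and the Krull--Gabriel dimension}\label{radical}
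Let $\CC$ be a Hom-finite Krull--Schmidt $K$-category with radical $\rad$. For a limit ordinal $\alpha$ and $n\in\mathbf N$, set $\rad^\alpha=\bigcap_{\beta<\alpha}\rad^\beta$ and $\rad^{\alpha+n}=(\rad^\alpha)^{n+1}$. The intersection $\rad^\infty$ of all these ideals is the \textit{transfinite radical}. It is the largest idempotent ideal contained in $\rad$.\\[1ex]
Let $\FF(A)$ be the category of finitely presented contravariant functors from $\md A$ to vector spaces. Factor out the objects of finite length, and repeat this transfinitely. The ordinal which records when all of $\FF(A)$ has been exhausted is the \textit{Krull--Gabriel dimension} $\KG(A)$. It is undefined if and only if some object of $\FF(A)$ has a densely ordered chain of finitely presented subfunctors \cite[Chapters 7 and 13]{Pr2}. The next lemma is known \cite{Pr1,Kr}; we need its construction.
\begin{lemma}\label{system}
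Let $\II\subseteq\rad$ be a non-zero idempotent ideal of $\CC$. There are objects $X_q$, indexed by the dyadic rationals $q\in[0,1]$, and non-zero morphisms $f_{qr}\in\II(X_q,X_r)$ for $q<r$, such that $f_{rs}f_{qr}=f_{qs}$. The images $F^q\subseteq\Hom(-,X_1)$ of $\Hom(-,f_{q1})$, $q<1$, form a strictly increasing chain. In particular, $\KG(A)$ is undefined if $\rad^\infty(\md A)\neq0$.
\end{lemma}
\begin{proof}
Since $\CC$ is additive, each morphism in $\II$ is a product of two morphisms in $\II$. Start with $f_{01}\neq0$ and factorize repeatedly. If $F^q=F^r$ for some $q<r$, then $f_{r1}=f_{q1}g=f_{r1}(f_{qr}g)$ for some $g$. As $f_{qr}g$ is nilpotent, this gives $f_{r1}=0$, a contradiction.
\end{proof}
\begin{lemma}\label{reduction}
\begin{enumerate}
\item Let $\Phi:\CC\to\CC'$ be a faithful $K$-linear functor which maps radical morphisms to radical morphisms. If $\rad^\infty(\CC)\neq0$, then $\rad^\infty(\CC')\neq0$.
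\item If $\rad^\infty(\smd A)\neq0$, then $\rad^\infty(\md A)\neq0$.
\item If $A$ is wild, then $\rad^\infty(\md A)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part 1, the ideal generated by $\Phi(\rad^\infty)$ is non-zero, idempotent and contained in the radical. For part 2, transfinite induction shows that $\rad^\alpha(\smd A)$ is the image of $\rad^\alpha(\md A)$. At limit ordinals one uses that descending chains in finite-dimensional spaces stabilize.

The string algebra $B=K[x,y]/(xy,x^3,y^3)$ is not domestic, so $\rad^\infty(\md B)\neq0$ by \cite{Sch}. If $A$ is wild, there is a faithful exact functor $\md B\to\md A$ which preserves indecomposability. It maps non-isomorphisms to non-isomorphisms, and part 1 applies.
\end{proof}
A function $\chi:\FF(A)\to\mathbf N$ is \textit{additive} if it is additive on short exact sequences. Each indecomposable module $G$ of finite endolength defines such a function $\chi_G$, and $\chi_G(F)=\dim F(G)$ if $G$ is finite-dimensional. The following result of Crawley-Boevey \cite{CB3,CB4} is usually stated for covariant functors; one passes to these by $F\mapsto DF$.
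\begin{theorem}\label{characters}
Every additive function $\FF(A)\to\mathbf N$ is a finite sum of functions $\chi_G$.
\end{theorem}

\subsection{Relative resolutions}\label{resolutions}
Let $T$ be a module with $A\in\add T$. A \textit{$T$-resolution} of $X$ is an exact sequence
\[0\to T^1\to T^0\to X\to0,\qquad T^0,T^1\in\add T,\]
which stays exact under $\Hom(T,-)$. Let $\Ext_T(X,Y)\subseteq\Ext^1(X,Y)$ consist of the classes whose pullback along every morphism $T\to X$ vanishes. If $X$ has a $T$-resolution, then $\Ext_T(X,Y)$ is the cokernel of $\Hom(T^0,Y)\to\Hom(T^1,Y)$.\\[1ex]
By \cite{CCWX}, a tame algebra has representation dimension at most three. By Auslander's lemma (see \cite[Lemma 2.1]{EHIS}), this has the following consequence.
\begin{theorem}\label{repdim}
If $A$ is tame, there is a module $T$ with $A\in\add T$ such that every $A$-module has a $T$-resolution.
\end{theorem}

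\section{Categories of tubes}\label{SectTubes}
An object is \textit{periodic} if each of its indecomposable summands $N$ satisfies $\tau^pN\cong N$ for some $p\geq1$. We treat two settings in parallel.
\begin{itemize}
\item[(S)] The algebra $A$ is connected, self-injective, tame and of infinite type, and $\CC\subseteq\smd A$ is the full subcategory of periodic objects. We write $\Sigma=\Omega^{-1}$ for the suspension. In $\CC$ there is a natural isomorphism
\[\Hom(N,\tau\Sigma Y)\cong D\Hom(Y,N).\]
\item[(H)] The algebra $A$ is tame, and $\CC\subseteq\md A$ is the full subcategory of periodic modules $X$ with $\Hom(DA,\tau^iX)=0=\Hom(\tau^iX,A)$ for all $i$. These modules have projective dimension at most one. In $\CC$, the Auslander--Reiten formula reads
\[\Ext^1(N,\tau Y)\cong D\Hom(Y,N).\]
\end{itemize}
In this section and the next, $\Hom$ refers to $\CC$. We put $[N,M]=\dim\Hom(N,M)$ and $\JJ=\rad^\omega(\CC)$.

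\subsection{General properties}
\begin{lemma}\label{closure}
In case {\rm(S)}, $\CC$ is a triangulated subcategory. In case {\rm(H)}, $\CC$ is closed under extensions and $\tau$ is exact on $\CC$. In both cases, the indecomposables of $\CC$ form a union of stable tubes.
\end{lemma}
\begin{proof}
Let $N$ be an indecomposable module such that the modules $\tau^iN$, $i\geq0$, are non-zero and of bounded dimension. Then $N$ is periodic. Otherwise these modules are pairwise non-isomorphic and none is fixed by $\tau$, contrary to Theorem \ref{CB}.

In case (S), $\tau$ is a triangle autoequivalence. Let $Y\to M\to X\to\Sigma Y$ be a triangle with $X,Y\in\CC$. Up to projective summands, the module $\tau^iM$ is an extension of $\tau^iX$ by $\tau^iY$. Its summands thus have bounded dimension, and $M\in\CC$.

In case (H), let $0\to Y\to M\to X\to0$ be exact with $X,Y\in\CC$. All three modules have projective dimension at most one, so $\tau$ acts on them as $D\Ext^1(-,A)$. Since $\Hom(Y,A)=0$, the sequence $0\to\tau Y\to\tau M\to\tau X\to0$ is exact. By induction, $\tau^iM$ is an extension of $\tau^iX$ by $\tau^iY$ for all $i\geq0$. Hence it has bounded dimension, and $\Hom(DA,\tau^iM)=0=\Hom(\tau^iM,A)$. In particular it has no projective summand, so $M\in\CC$.

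It follows that $\CC$ is a union of components of the stable Auslander--Reiten quiver in case (S), and of components without projectives and injectives in case (H). They are infinite by Auslander's theorem on finite components, so they are tubes by \cite{HPR}.
\end{proof}
From now on, a \textit{tube} is a tube of $\CC$, and $\ql$ denotes quasi-length.
\begin{lemma}\label{finitepart}
Let $N,X\in\CC$ be indecomposable.
\begin{enumerate}
\item Each morphism in $\rad^n(N,X)$ is a sum of products $ag_n\cdots g_1$, where the $g_i$ are irreducible morphisms between indecomposables in the tube of $N$.
\item We have $\dim\Hom(N,X)/\JJ(N,X)\leq\min(\ql N,\ql X)$. This quotient is zero if $N$ and $X$ lie in different tubes.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows by factorizing $n$ times through left almost split morphisms. Choose an irreducible morphism for each arrow of the tube of $N$; it is unique up to a scalar modulo $\rad^2$. Then $\rad^n(N,X)/\rad^{n+1}(N,X)$ is spanned by the paths of length $n$ from $N$ to $X$. This settles the case of different tubes.

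Each arrow goes up or down in quasi-length. By the mesh relations, a step up followed by a step down is congruent modulo $\rad^3$ to a multiple of a step down followed by a step up, and to zero at the mouth. So it suffices to use paths which first go down $a$ steps and then go up $b$ steps. Such a path is determined by $(a,b)$, and we have $a<\ql N$, $b<\ql X$ and $a-b=\ql N-\ql X$. There are at most $\min(\ql N,\ql X)$ such pairs.
\end{proof}

\subsection{Crossing numbers}
For a tube $\ft$, let $\ft_k$ be the direct sum of its indecomposables of quasi-length $k$, and put $\ft_0=0$. For $M\in\CC$, let $m_j(\ft,M)$ be the number of summands in a Krull--Schmidt decomposition of $M$ which lie in $\ft$ and have quasi-length $j$. We set
\[\ell(\ft,M)=\sum_jj\,m_j(\ft,M).\]
In case (S), $\Sigma$ permutes the tubes and preserves quasi-length.
\begin{lemma}\label{formula}
In case {\rm(S)} there are integers $c(\ft,\fu)\geq0$ such that, for all $M\in\CC$ and $k\geq0$,
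\begin{equation}\label{hom}
[\ft_k,M]=k\sum_{\fu}c(\ft,\fu)\,\ell(\fu,M)+\sum_j\min(j,k)\bigl(m_j(\ft,M)+m_j(\Sigma\ft,M)\bigr).
\end{equation}
In case {\rm(H)} the same holds with the term $m_j(\Sigma\ft,M)$ omitted.
\end{lemma}
\begin{proof}
Consider case (S), and apply $\Hom(-,M)$ to an almost split triangle $\tau N\to E\to N\to\Sigma\tau N$. The cokernel of $\Hom(E,M)\to\Hom(\tau N,M)$ has dimension $\mult(\tau N,M)$, the multiplicity of $\tau N$ as a summand of $M$. The same applies to the shifted triangle. The long exact sequence therefore gives Auslander's formula
\[[N,M]+[\tau N,M]-[E,M]=\mult(\tau N,M)+\mult(\Sigma\tau N,M).\]
Summing over all $N\in\ft$ of quasi-length $k\geq1$, we obtain
\[2[\ft_k,M]-[\ft_{k-1},M]-[\ft_{k+1},M]=m_k(\ft,M)+m_k(\Sigma\ft,M).\]
The last sum in \eqref{hom} satisfies the same recursion and vanishes for $k=0$. So it differs from $[\ft_k,M]$ by $k\,s(M)$ for an integer $s(M)$. Letting $k$ grow shows that $s(M)\geq0$.

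We have $s(\tau M)=s(M)$ since $\tau\ft_k\cong\ft_k$. For an almost split triangle $\tau M\to E\to M\to\Sigma\tau M$, the dual of Auslander's formula gives $[\ft_k,E]=[\ft_k,M]+[\ft_k,\tau M]$ for large $k$. Hence $s(E)=2s(M)$. On each tube $\fu$, the function $s$ is thus a multiple $c(\ft,\fu)$ of the quasi-length.

In case (H) one uses almost split sequences, and the shifted terms do not occur.
\end{proof}
\begin{definition}
In case {\rm(S)}, we call $c(\ft,\fu)$ the crossing number of $\ft$ and $\fu$. A tube $\fu$ is crossed if $c(\ft,\fu)>0$ for some tube $\ft$.
\end{definition}
Clearly $c(\Sigma\ft,\Sigma\fu)=c(\ft,\fu)$.
\begin{lemma}\label{symmetry}
In case {\rm(S)}, if $c(\ft,\fu)>0$, then both $\ft$ and $\fu$ are crossed.
\end{lemma}
\begin{proof}
By duality, $[\ft_k,\fu_k]=[\fu_k,\Sigma\ft_k]$. The left side grows quadratically in $k$ by \eqref{hom}. So does the right side, whence $c(\Sigma^{-1}\fu,\ft)=c(\fu,\Sigma\ft)>0$.
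\end{proof}

\section{The infinite radical}\label{SectRadical}
Let $\CC_0\subseteq\CC$ be the additive subcategory generated by the crossed tubes in case (S), and put $\CC_0=\CC$ in case (H). Our aim is to prove that $\JJ$ is idempotent on $\CC_0$.

\subsection{Bounded functors}
Let $X,Y\in\CC$ and $\theta\in D\Hom(Y,X)$. We denote by $F_\theta$ the image of the morphism of functors
\[\Hom(-,X)\to D\Hom(Y,-),\qquad a\mapsto\bigl(b\mapsto\theta(ab)\bigr).\]
Thus $\dim F_\theta(N)$ is the rank of the bilinear form $(a,b)\mapsto\theta(ab)$ on $\Hom(N,X)\times\Hom(Y,N)$. In case (S), the $F_\theta$ are exactly the images of the morphisms between representable functors. We call $F_\theta$ \textit{bounded} if, for each tube $\ft$, the numbers $\dim F_\theta(N)$, $N\in\ft$, are bounded.
\begin{lemma}\label{vanishing}
A bounded functor $F_\theta$ vanishes on all but finitely many objects of each tube in $\CC_0$.
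\end{lemma}
\begin{proof}
Put $\rho(N)=\dim F_\theta(N)$.\\[1ex]
Case (S). The form $\theta$ corresponds to a morphism $\xi:X\to X'=\tau\Sigma Y$, and $\rho(N)$ is the rank of $\Hom(N,\xi)$. Complete $\xi$ to a triangle $X\to X'\to M\to\Sigma X$, which lies in $\CC$ by Lemma \ref{closure}. With $Z=X'\oplus\Sigma X$, the long exact sequence yields
\[\rho(N)+\rho(\Sigma^{-1}N)=[N,Z]-[N,M].\]
Set $d(\fu)=\ell(\fu,Z)-\ell(\fu,M)$, which is zero for almost all $\fu$, and $e(\fu)=d(\fu)+d(\Sigma\fu)$. For large $k$, formula \eqref{hom} gives
\begin{equation}\label{defect}
\rho(\ft_k)+\rho(\Sigma^{-1}\ft_k)=k\sum_\fu c(\ft,\fu)\,d(\fu)+e(\ft).
\end{equation}
The left side is bounded and non-negative. Hence $\sum_\fu c(\ft,\fu)d(\fu)=0$ and $e(\ft)\geq0$ for every tube $\ft$. Using the first equation for $\ft$ and for $\Sigma\ft$, we get
\[\sum_\fu c(\ft,\fu)\,e(\fu)=\sum_\fu c(\ft,\fu)\,d(\fu)+\sum_\fu c(\Sigma\ft,\Sigma\fu)\,d(\Sigma\fu)=0.\]
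All terms on the left are non-negative, so $e(\fu)=0$ for each crossed tube $\fu$. Now \eqref{defect} shows that $\rho(\fu_k)=0$ for large $k$.\\[1ex]
Case (H). The form $\theta$ corresponds to an exact sequence $0\to\tau Y\to M\to X\to0$ in $\CC$. With $Z=X\oplus\tau Y$ we have $\rho(N)=[N,Z]-[N,M]$. Define $d(\fu)$ as before. By Lemma \ref{formula} and boundedness, $\rho(\ft_k)=d(\ft)$ for large $k$. In particular $d(\ft)\geq0$ for every tube.

For $N\in\CC$, let $w(N)$ be the mean of $\dim\tau^iN$ over a period. The function $w$ is $\tau$-invariant, and it is additive on exact sequences in $\CC$ by Lemma \ref{closure}. So it is a positive multiple $w_\fu$ of the quasi-length on each tube $\fu$. We obtain $\sum_\fu w_\fu d(\fu)=w(Z)-w(M)=0$, and therefore $d=0$.
\end{proof}
\begin{lemma}\label{kills}
If $F_\theta$ is bounded, then $F_\theta(f)=0$ for each $f\in\JJ(N,N')$ with $N\in\CC_0$.
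\end{lemma}
\begin{proof}
We may assume that $N$ and $N'$ are indecomposable. By Lemma \ref{vanishing}, $F_\theta$ is non-zero on only finitely many objects of the tube of $N$. Let $U$ be their direct sum, and choose $n$ with $(\rad\End U)^n=0$. Write $f$ as a sum of products $ag_n\cdots g_1$ as in Lemma \ref{finitepart}. If $F_\theta$ is non-zero on such a product, then the sources and targets of all $g_i$ are summands of $U$. But then $g_n\cdots g_1=0$.
\end{proof}

\subsection{Factorization}
\begin{proposition}\label{idempotent}
The restriction of $\JJ$ to $\CC_0$ is an idempotent ideal of $\CC_0$.
\end{proposition}
\begin{proof}
Let $X,Y\in\CC_0$ be indecomposable. Let $\theta\in D\Hom(Y,X)$ vanish on all products $ab$ with $a\in\JJ(N,X)$, $b\in\JJ(Y,N)$ and $N\in\CC_0$. We have to show that $\theta$ vanishes on $\JJ(Y,X)$.

Let $N\in\CC_0$ be indecomposable. The form $(a,b)\mapsto\theta(ab)$ vanishes on $\JJ(N,X)\times\JJ(Y,N)$. Its rank is at most the sum of the codimensions of these two subspaces, so Lemma \ref{finitepart} gives
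\[\dim F_\theta(N)\leq\ql X+\ql Y.\]
A tube $\ft$ outside $\CC_0$ occurs only in case (S). It satisfies $c(\ft,\fu)=0$ for all $\fu$ by Lemma \ref{symmetry}, so $[\ft_k,X]$ is bounded by \eqref{hom}. Hence $F_\theta$ is bounded.

Now let $f\in\JJ(Y,X)$. By Lemma \ref{kills}, $F_\theta(f)=0$. Applying this map to $\theta\in F_\theta(X)$ and evaluating at the identity of $Y$, we find $\theta(f)=0$.
\end{proof}
\begin{corollary}\label{nonzero}
Assume that some tube is crossed in case {\rm(S)}, or that $\JJ\neq0$ in case {\rm(H)}. Then $\JJ$ is non-zero on $\CC_0$, and $\rad^\infty(\md A)\neq0$.
\end{corollary}
\begin{proof}
If $c(\ft,\fu)>0$ and $M\in\fu$, then $[\ft_k,M]$ is unbounded. The codimension of $\JJ(\ft_k,M)$ is bounded by Lemma \ref{finitepart}, and both tubes lie in $\CC_0$ by Lemma \ref{symmetry}. So $\JJ$ is non-zero on $\CC_0$ in both cases. Proposition \ref{idempotent} yields $\rad^\infty(\CC_0)\neq0$, and Lemma \ref{reduction} finishes the proof.
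\end{proof}

\section{Finite growth}\label{SectGrowth}
\subsection{Orthogonal families}
We bound the number of families without extensions between them. The argument is a relative version of the uniqueness of generic decompositions; compare \cite{CBS,DF}.
\begin{lemma}\label{independent}
Let $A$ be tame, and let $T$ be a module with $A\in\add T$ which has $t$ isomorphism classes of indecomposable summands. Consider $r$ families of generic modules, of pairwise different dimensions, such that each member $W$ has the following properties.
\begin{enumerate}
\item $W$ has a $T$-resolution, and $\dim\Ext_T(W,W)\leq1$.
\item $\Ext_T(W,W')=0=\Ext_T(W',W)$ for all but finitely many members $W'$ of the $r$ families.
\end{enumerate}
Then $r\leq t$.
\end{lemma}
\begin{proof}
The minimal $T$-resolutions of the members of a family have terms of bounded dimension, so only finitely many pairs of terms occur. Having a $T$-resolution with given terms is a constructible condition on the parameter. After discarding finitely many members, we may thus assume that all members of the $i$-th family have a $T$-resolution with the same terms $T^1_i$ and $T^0_i$.

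Suppose that $r>t$. The vectors of multiplicities $[T_i^0]-[T_i^1]\in\mathbf Z^t$ satisfy a non-trivial relation
\[\sum_ia_i\bigl([T_i^0]-[T_i^1]\bigr)=\sum_ib_i\bigl([T_i^0]-[T_i^1]\bigr),\]
where $a,b\in\mathbf N^r$ have disjoint supports. Comparing dimensions shows that both $a$ and $b$ are non-zero. Put $T_a^j=\bigoplus_i(T_i^j)^{a_i}$, define $T_b^j$ in the same way, and set
\[U^1=T_a^1\oplus T_b^1,\qquad U^0=T_a^0\oplus T_b^1\cong T_b^0\oplus T_a^1,\qquad H=\Hom(U^1,U^0).\]
Say that a module has \textit{type $a$} if it is a direct sum of $a_i$ members of the $i$-th family, $i=1,\dots,r$. Each module of type $a$ or $b$ has a $T$-resolution with terms $U^1$ and $U^0$.

Let $n=\sum a_i$. The modules $Z_\lambda$ of type $a$ are parametrized by the points $\lambda$ of a dense open subset of $K^n$. Let $V$ be the constructible set of pairs $(f,\lambda)$ such that $f\in H$ is the first map of a $T$-resolution of $Z_\lambda$. The fibre of $V$ over $\lambda$ contains an orbit of $\Aut U^1\times\Aut U^0$. For a point $f$ of this orbit, the normal space is
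\[H\big/\bigl(f\End U^1+(\End U^0)f\bigr)\cong\Ext_T(Z_\lambda,Z_\lambda),\]
because $\Hom(U^j,U^0)\to\Hom(U^j,Z_\lambda)$ is surjective for $j=0,1$. Stabilizers are open subsets of vector spaces, so the dimension of this space is the codimension of the orbit.

By property 2, the $n$ summands of $Z_\lambda$ are pairwise $\Ext_T$-orthogonal for a Zariski dense set of $\lambda$. For these $\lambda$, the codimension is at most $n$ by property 1. Hence $\dim V\geq\dim H$. The projection $V\to H$ has finite fibres by the Krull--Schmidt theorem, so its image contains a dense open subset of $H$.

Thus a general $f\in H$ has a cokernel of type $a$. By symmetry this cokernel also has type $b$. This is impossible, as the families have different dimensions and $a\neq b$.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{growth}
Let $A$ be a connected tame self-injective algebra of infinite representation type. The following are equivalent:
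\begin{enumerate}
\item $A$ is domestic;
\item no tube is crossed;
\item for every periodic module $X$ and every tube $\ft$, the numbers $\dim\sHom(N,X)$, $N\in\ft$, are bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
We are in case (S). Conditions 2 and 3 are equivalent by \eqref{hom}.\\[1ex]
Assume that no tube is crossed, and let $T$ be as in Theorem \ref{repdim}. Let $W$ and $W'$ be members of families of generic modules. Both lie at the mouth of a tube of rank one. Formula \eqref{hom} for $k=1$ gives
\[\dim\Ext^1(W,W')=\dim\sHom(W,\Sigma W')=\delta(W,\Sigma W')+\delta(W,W'),\]
where $\delta$ is $1$ for isomorphic modules and $0$ otherwise. So property 2 of Lemma \ref{independent} holds, and property 1 holds unless $W\cong\Sigma W$.

If $W\cong\Sigma W$, then $\Ext^1(W,W)$ has dimension two and contains a stable isomorphism $\xi:W\to\Sigma W$. Suppose that $\xi\in\Ext_T(W,W)$. Then $\sHom(T,W)=0$. A $T$-resolution yields a triangle $T^1\to T^0\to W\to\Sigma T^1$ whose second map is zero. Hence $W\cong\Sigma^{-1}W$ is a summand of $T^1$, contrary to $\sHom(T,W)=0$. So $\dim\Ext_T(W,W)\leq1$ in this case as well.

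By Lemma \ref{independent}, the families have only finitely many different dimensions. Thus $A$ is domestic by Theorem \ref{CB}.\\[1ex]
Conversely, assume that some tube is crossed. For a tube $\ft$ and $F\in\FF(A)$, set
\[\chi_\ft(F)=\lim_{k\to\infty}\frac{\dim F(\ft_k)}{k}.\]
For large $k$, the almost split sequences ending in the summands of $\ft_k$ have no projective middle terms. So $\dim\Hom_A(\ft_k,M)$ is an affine function of $k$ for large $k$, for every module $M$. The same holds for $\dim F(\ft_k)$, as $F$ has a finite resolution by representable functors. Hence $\chi_\ft:\FF(A)\to\mathbf N$ is an additive function, and $\chi_\ft(F)>0$ if $F$ is unbounded on $\ft$. Since $\chi_\ft$ vanishes on the simple functors, Theorem \ref{characters} shows that it is a sum of functions $\chi_G$ with $G$ generic.

By Proposition \ref{idempotent} and Corollary \ref{nonzero}, Lemma \ref{system} applies to the ideal $\JJ$ of $\CC_0$. Let $X_q$ and $f_{qr}$ be the resulting system. We regard $F^q$, the image of $\sHom(-,f_{q1})$, as an object of $\FF(A)$.

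Fix $q<r<1$ and put $F=F^r/F^q$. If $p:X_1\to C$ is the cone of $f_{q1}$, then $F$ is the image of $\sHom(-,pf_{r1})$. So its restriction to $\CC$ is of the form $F_\theta$. For $q<s<r$, the map $F(f_{sr})$ sends the class of $f_{r1}$ to the class of $f_{s1}$, which is non-zero since $F^s\neq F^q$. By Lemma \ref{kills}, $F$ is unbounded on some tube. Therefore $\chi_G(F^r/F^q)\geq1$ for some generic module $G$.

If there were only finitely many generic modules, the sum $\chi$ of their functions $\chi_G$ would be additive. The numbers $\chi(F^q)$ would then be strictly increasing in $q$ and bounded by $\chi(\sHom(-,X_1))$, which is absurd. So $A$ is not domestic.
\end{proof}
A single morphism can thus certify that an algebra does not have finite growth.
\begin{corollary}
Let $A$ be connected, self-injective and of infinite type, and let $X$ and $Y$ be periodic indecomposable modules with $\sHom(X,Y)\neq0$. If $Y$ lies neither in the tube of $X$ nor in that of $\Omega^{-1}X$, then $A$ is not domestic.
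\end{corollary}
\begin{proof}
We may assume that $A$ is tame. If no tube were crossed, \eqref{hom} would give $\sHom(X,Y)=0$.
\end{proof}

\section{Results for the Krull--Gabriel dimension}\label{SectKG}
\begin{theorem}\label{mainKG}
Let $A$ be a self-injective algebra which is not domestic. Then $\rad^\infty(\md A)\neq0$. In particular, $\KG(A)$ is undefined and $\rad^\omega(\md A)$ is not nilpotent.
\end{theorem}
\begin{proof}
Some block of $A$ is not domestic. By Lemma \ref{reduction}, we may assume that $A$ is this block and that it is tame. By Theorem \ref{growth} some tube is crossed, so $\rad^\infty(\md A)\neq0$ by Corollary \ref{nonzero}. This ideal is contained in every power of $\rad^\omega$, and $\KG(A)$ is undefined by Lemma \ref{system}.
\end{proof}
The next theorem does not depend on \cite{CCWX}.
\begin{theorem}\label{mainH}
Let $A$ be a tame algebra with infinitely many generic modules whose families consist of modules of projective and injective dimension at most one. Then $\rad^\infty(\md A)\neq0$, and $\KG(A)$ is undefined.
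\end{theorem}
\begin{proof}
A member $W$ of one of these families satisfies $\tau W\cong W$. The bounds on its homological dimensions therefore mean that $\Hom(DA,W)=0=\Hom(W,A)$. So $W$ belongs to the category $\CC$ of case (H).

Suppose that $\JJ=0$. By Lemma \ref{finitepart}, the space $\Ext^1(W,W')\cong D\Hom(W',W)$ has dimension one for $W'=W$ and vanishes for all other members $W'$. Lemma \ref{independent} with $T=A$ then bounds the number of different dimensions of the families, contrary to Theorem \ref{CB}. Hence $\JJ\neq0$, and the claim follows from Corollary \ref{nonzero} and Lemma \ref{system}.
\end{proof}
\begin{corollary}
Let $A$ be any algebra, $e\in A$ an idempotent and $B$ a quotient of $eAe$. If $B$ satisfies the assumptions of Theorem \ref{mainKG} or of Theorem \ref{mainH}, then $\KG(A)$ is undefined.
\end{corollary}
\begin{proof}
The functor $Ae\otimes_{eAe}-:\md B\to\md A$ is fully faithful, so Lemmas \ref{reduction} and \ref{system} apply.
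\end{proof}
\begin{remark}\label{limits}
{\rm Staircase algebras are strongly simply connected \cite{Bo}, so Prest's conjecture for graded nilpotent pairs of a fixed shape is already covered by \cite{We}. Our results concern algebras for which no such structure is available. The obstacle to treating all algebras is Lemma \ref{closure}. In general $\tau$ is not exact, and we do not know how to control the non-periodic summands of an extension of periodic modules. For the opposite direction of the conjecture in the self-injective case, Theorem \ref{growth} and formula \eqref{hom} determine the dimensions of the stable morphism spaces between the objects $\ft_k$ and all periodic modules over a domestic algebra. The non-periodic modules remain to be understood.}
\end{remark}

\begin{thebibliography}{CCWX}
\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. O. Smal\o, \textit{Representation theory of Artin algebras}, Cambridge University Press, 1995.
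\bibitem[Bo]{Bo} M. Boos, Staircase algebras and graded nilpotent pairs, arXiv:1509.04584.
\bibitem[CCWX]{CCWX} L. Chen, Z. Chen, Y. Wen, W. Xia, Auslander--Reiten translation and the representation dimension of tame algebras, arXiv:2611.41684.
\bibitem[CB1]{CB1} W. Crawley-Boevey, On tame algebras and bocses, Proc. London Math. Soc. 56 (1988).
\bibitem[CB2]{CB2} W. Crawley-Boevey, Tame algebras and generic modules, Proc. London Math. Soc. 63 (1991).
\bibitem[CB3]{CB3} W. Crawley-Boevey, Modules of finite length over their endomorphism rings, in: London Math. Soc. Lecture Note Ser. 168, 1992.
\bibitem[CB4]{CB4} W. Crawley-Boevey, Additive functions on locally finitely presented Grothendieck categories, Comm. Algebra 22 (1994).
\bibitem[CBS]{CBS} W. Crawley-Boevey, J. Schr\"oer, Irreducible components of varieties of modules, J. Reine Angew. Math. 553 (2002).
\bibitem[DF]{DF} H. Derksen, J. Fei, General presentations of algebras, Adv. Math. 278 (2015).
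\bibitem[Dr]{Dr} Yu. A. Drozd, Tame and wild matrix problems, in: Lecture Notes in Math. 832, 1980.
\bibitem[EHIS]{EHIS} K. Erdmann, T. Holm, O. Iyama, J. Schr\"oer, Radical embeddings and representation dimension, Adv. Math. 185 (2004).
\bibitem[EJP]{EJP} K. Erdmann, A. Jaworska-Pastuszak, G. Pastuszak, On Krull--Gabriel dimension of weighted surface algebras, preprint, 2024.
\bibitem[Ge]{Ge} W. Geigle, Krull dimension and Artin algebras, in: Lecture Notes in Math. 1177, 1986.
\bibitem[Ha]{Ha} D. Happel, \textit{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.
\bibitem[HPR]{HPR} D. Happel, U. Preiser, C. M. Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, in: Lecture Notes in Math. 832, 1980.
\bibitem[KS]{KS} O. Kerner, A. Skowro\'nski, On module categories with nilpotent infinite radical, Compositio Math. 77 (1991).
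\bibitem[Kr]{Kr} H. Krause, Generic modules over Artin algebras, Proc. London Math. Soc. 76 (1998).
\bibitem[LPP]{LPP} R. Laking, M. Prest, G. Puninski, Krull--Gabriel dimension of domestic string algebras, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[OPS]{OPS} S. Opper, P.-G. Plamondon, S. Schroll, A geometric model for the derived category of gentle algebras, arXiv:1801.09659.
\bibitem[Pa]{Pa} G. Pastuszak, On Krull--Gabriel dimension and Galois coverings, Adv. Math. 349 (2019).
\bibitem[Pr1]{Pr1} M. Prest, Morphisms between finitely presented modules and infinite-dimensional representations, in: CMS Conf. Proc. 24, 1998.
\bibitem[Pr2]{Pr2} M. Prest, \textit{Purity, spectra and localisation}, Cambridge University Press, 2009.
\bibitem[Sch]{Sch} J. Schr\"oer, On the infinite radical of a module category, Proc. London Math. Soc. 81 (2000).
\bibitem[We]{We} M. Wenderlich, Krull dimension of strongly simply connected algebras, Bull. Polish Acad. Sci. Math. 44 (1996).
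\end{thebibliography}
\end{document}
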